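\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Local representations in arbitrary rank]{Irreducible decomposition for local representations of quantum higher Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}_q(\lambda,Y)}
\newcommand{\bo}{b_{\mathrm{odd}}}
\newcommand{\be}{b_{\mathrm{ev}}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}
\newtheorem{ex}[Def]{Example}

\begin{document}

\begin{abstract}
We decompose the local representations of the Fock--Goncharov algebra of a triangulated surface into irreducible ones. The result holds for every simple Lie type and isogeny class, at every root of unity, and for surfaces with or without boundary. All the summands have the same multiplicity, for which we give a closed formula. This extends theorems of Toulisse and of Korinman--Quesney, which concern rank one and roots of unity of odd order.
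\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact connected oriented surface $\overline\Sigma$ of genus $g\geq0$, with a finite non-empty set $V$ of marked points meeting every boundary component, and put $\Sigma=\overline\Sigma\setminus V$. To an ideal triangulation $\lambda$ of $\Sigma$, Chekhov and Fock \cite{CF} attach a quantum torus which deforms the shear coordinates of Teichm\"uller space. Fock and Goncharov \cite{FG06,FG09} extended this construction from $\PGL_2$ to $\PGL_n$, and Goncharov and Shen \cite{GS} to all simple groups. For $\SL_n$ there is a larger \emph{balanced} algebra, which receives the quantum trace of the skein algebra \cite{BW,LY}.

We write $\T$ for all of these algebras. Here $Y$ is a lattice lying between the root lattice $Q$ and the weight lattice $P$ of an irreducible root system $\Phi$. The choice $Y=Q$ gives the adjoint group, and $Y=P$ gives the balanced algebra.

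When $q$ is a root of unity, irreducible representations are determined by the center. They were classified by Bonahon and Liu \cite{BL} for $\PGL_2$, and by Wang \cite{Wang} for $\SL_n$ when $\overline\Sigma$ is closed; see also \cite{KW} for certain surfaces with boundary. Bai, Bonahon and Liu \cite{BBL} introduced a second class, the \emph{local representations}, by tensoring together one irreducible representation for each triangle. These are the state spaces of the quantum hyperbolic invariants of fibred manifolds \cite{BB}, and they are reducible in general.

Toulisse \cite{Tou} proved that, in rank one, for $\overline\Sigma$ closed of positive genus and $q$ of odd order $N$, each irreducible summand of a local representation occurs $N^g$ times. Korinman and Quesney \cite{KQ} extended this to the balanced algebra of any surface, possibly with boundary. Ishibashi \cite{Ish} and Garoufalidis and Yu \cite{GY}, building on ideas of Kashaev, described the decomposition through an action of the homology of $\Sigma$ and made it compatible with mapping classes. All these decompositions are in rank one and at odd order. We remove both restrictions.

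Let $t$ be the number of triangles of $\lambda$, and $\bo$ the number of boundary components carrying an odd number of marked points. Put
$$h=g-1+\tfrac12(t+\bo).$$
If $\overline\Sigma$ is closed and has $s$ marked points, then $h=3g-3+s$. Let $\mu\mapsto\mu^*=-w_0\mu$ be the opposition involution of $\Phi$, and write $C^+$ for the fixed subgroup of a group $C$ on which it acts. Short roots have squared length $2$.

\begin{maintheo}
Let $q$ be any root of unity, let $N$ be the order of $q^2$, and let $\rho$ be a local representation of $\T$. Then
$$\rho\cong\bigoplus_{i\in\mathcal I}\big(\rho^{(i)}\big)^{\oplus m},\qquad m=m_+^{\,g}\;m_-^{\,h}\;\vartheta^{-1/2}.$$
Here the $\rho^{(i)}$ are all the irreducible representations, up to isomorphism, which take the same value as $\rho$ on each monomial that $\rho$ sends to a scalar. The numbers $m_\pm$, given by \eqref{mpm}, depend only on $\Phi$, $Y$ and $q$. The factor $\vartheta$, given by \eqref{vartheta}, also depends on $\bo$, and equals $1$ if $\bo\leq1$.

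If $Y=Q$, then $\vartheta=1$ for every surface and
$$m=|\overline Q^+|^{\,g}\;[\overline Q:\overline Q^+]^{\,h},\qquad\text{where }\ \overline Q=Q/\{\mu\in Q:(\mu,Q)\subset N\Z\}.$$
\end{maintheo}

The number of summands and their dimension are computed as well, in Section \ref{mainsection}. For $\PGL_2$ the multiplicity is $N^g$ if $N$ is odd and $(N/2)^g$ if $N$ is even. For $\PGL_n$ and $N$ prime to $n$, it is
$$N^{\,g\lfloor n/2\rfloor+h\lfloor (n-1)/2\rfloor}.$$
So in higher rank the multiplicity is no longer a function of the genus alone: it grows with the number of punctures. For closed $\overline\Sigma$, the exponent $h$ is the dimension of the Prym variety of a double cover branched once in each triangle. This is the cover used in \cite{KQ}.

We work with one arbitrary triangulation throughout. Changes of triangulation are not used, and we do not address the higher rank analogue of the mapping class group results of \cite{Ish,GY}.

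\medskip

Section \ref{algebras} defines the algebras and reduces the problem to the computation of two lattice indices. These are computed in Section \ref{mainsection}, which gives the general formula. Section \ref{explicit} evaluates the constants, and in particular proves the last assertion of the Main Theorem.

\section{The Fock--Goncharov algebra and its representations}\label{algebras}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $\Phi$ and $s_1,\dots,s_r$ the simple reflections. Set $d_i=(\alpha_i,\alpha_i)/2\in\{1,2,3\}$ and $\alpha_i^\vee=\alpha_i/d_i$. The involution $*$ permutes the simple roots and the fundamental weights. It acts by $-1$ on $P/Q$, because the Weyl group acts trivially there.

\subsection{The triangle lattice}

Fix a reduced word $(i_1,\dots,i_\ell)$ for the longest element $w_0$. Set $w^{(k)}=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w^{(k-1)}\alpha_{i_k}$. The $\beta_k$ enumerate the positive roots, and we define $k(j)$ by $\beta_{k(j)}=\alpha_j$.

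Consider the $\Q$-vector space of pairs $x=(\mu,\eta)$, where $\eta=\sum\eta_j\alpha_j\in Q\otimes\Q$ and $\mu=(\mu_0,\dots,\mu_\ell)$ is a sequence in $Q\otimes\Q$ such that
$$\mu_k-\mu_{k-1}=\dot\mu_k\,\alpha_{i_k}\quad\text{for some }\dot\mu_k\in\Q.$$
For $x=(\mu,\eta)$ and $y=(\nu,\xi)$, define the skew form
\begin{align*}
\omega(x,y)={}&\frac12\sum_{k=1}^\ell\big[(\mu_{k-1},\nu_k)-(\mu_k,\nu_{k-1})\big]+\sum_jd_j\big(\dot\mu_{k(j)}\xi_j-\dot\nu_{k(j)}\eta_j\big)\\
&+\frac12\sum_{k(i)<k(j)}(\alpha_i,\alpha_j)(\eta_j\xi_i-\eta_i\xi_j).
\end{align*}
We attach this space to a triangle whose corners are numbered counterclockwise by $a\in\Z/3$. The side $a$ runs from the corner $a$ to the corner $a+1$, and the \emph{side weights} of $x$ are
$$\pi_1(x)=\mu_0,\qquad\pi_2(x)=\eta^*,\qquad\pi_3(x)=\mu_\ell^*.$$
Put $\eta_{(k)}=\eta_j$ if $k=k(j)$, and $\eta_{(k)}=0$ if $\beta_k$ is not simple. Define
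$$\theta_k(x)=(\mu_{k-1},\alpha_{i_k}^\vee)+\dot\mu_k-\eta_{(k)}.$$
Equivalently, $\mu_k=s_{i_k}\mu_{k-1}+(\theta_k+\eta_{(k)})\alpha_{i_k}$. So $(\theta,\mu_0,\eta)$ is a system of linear coordinates.

\begin{Def}
For $Q\subset Y\subset P$, the \emph{triangle lattice} is
$$\Lambda(Y)=\{x:\ \theta_k(x)\in\Z\text{ for all }k,\ \ \mu_0,\eta\in Y\}.$$
\end{Def}

By the recursion, $\Lambda(Q)$ consists of the pairs with $\eta$ and all $\mu_k$ in $Q$. It has the following basis. For each $j$, cut $\{0,\dots,\ell\}$ into intervals, with a cut between $k-1$ and $k$ whenever $i_k=j$. Each interval gives a vector with $\eta=0$, with $\mu_k=\alpha_j$ on the interval and $\mu_k=0$ elsewhere. Add the vector $(0,\alpha_j)$. These basis vectors are said to have \emph{type} $j$. A basis vector is \emph{inner} if its side weights vanish. The others correspond bijectively to pairs consisting of a side and a simple root.

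\begin{ex}
In this basis, $\omega$ is the form of the triangle quiver of Goncharov and Shen \cite{GS}, up to conventions on orientation and duality. The three sums in $\omega$ are the chain of elementary quivers of the word, the arrows to the vertices of the remaining side, and the half-arrows along that side. In type $A_{n-1}$, with the word $(1,\dots,n-1,1,\dots,n-2,\dots,1)$, one gets the quiver of \cite{FG06}, and $\Lambda(P)$ is the balanced lattice of \cite{LY} divided by $n$. In type $A_1$ one gets the triangle algebra of \cite{BBL}. Our proofs use only the definitions above.
\end{ex}

For $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in P^3$, define $c(\gamma)\in\Lambda(P)$ by
$$\theta_k=(\gamma_1,\alpha_{i_k}^\vee),\qquad\mu_0=\gamma_1+\gamma_2^*,\qquad\eta=\gamma_2^*+\gamma_3.$$
These elements are the contributions of one triangle to the monodromy Casimirs of \cite{FG06,GS}.

\begin{lemma}\label{formulas}
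For all $x$ and $y$, and all $\gamma\in P^3$:
\begin{enumerate}
\item $\sum_k\theta_k(x)\beta_k=\pi_1(x)-\pi_2(x)^*+\pi_3(x)$.
\item $\pi_a(c(\gamma))=\gamma_a+\gamma_{a+1}^*$ and $2\omega(c(\gamma),y)=\sum_a(\gamma_{a+1}^*-\gamma_a,\pi_a(y))$.
\item If $x\in\Lambda(P)$ and $v$ is a basis vector of type $j$, then
$$2\omega(x,v)\equiv\textstyle\sum_a(\pi_a(x),\pi_a(v))\pmod{2d_j}.$$
\item If $v$ is the inner vector lying between two consecutive occurrences $k<k'$ of $j$, then $\omega(x,v)=d_j(\theta_k(x)-\theta_{k'}(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $w^{(k)}$ to the recursion for $\mu_k$ gives, by induction,
\begin{equation}\label{unfold}
w^{(k)}\mu_k=\mu_0-\sum_{n\leq k}\theta_n\beta_n-\sum_{k(i)\leq k}\eta_i\alpha_i.
\end{equation}
The case $k=\ell$ is (1).

Next we rewrite $\omega$. The $k$-th bracket in its first sum equals
$$(\mu_{k-1}+\mu_k,\nu_k-\nu_{k-1})-(\mu_k,\nu_k)+(\mu_{k-1},\nu_{k-1}),$$
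and $(\mu_{k-1}+\mu_k,\alpha_{i_k})=2d_{i_k}(\theta_k+\eta_{(k)})$. Moreover, for $k=k(j)$,
$$d_j\dot\mu_k=d_j\theta_k+d_j\eta_j-(w^{(k-1)}\mu_{k-1},\alpha_j).$$
Substituting these and using \eqref{unfold}, we find, with $\theta=\theta(x)$,
\begin{equation}\label{omega}
\begin{split}
\omega(x,y)={}&\sum_kd_{i_k}\theta_k\dot\nu_k+\tfrac12(\mu_0,\nu_0)-\tfrac12(\mu_\ell,\nu_\ell)+(\tfrac12\eta-\mu_0,\xi)\\
&+\sum_j\xi_j\Big(d_j\theta_{k(j)}+\sum_{n<k(j)}\theta_n(\beta_n,\alpha_j)\Big).
\end{split}
\end{equation}
This gives (4). It also gives (3), since $(P,\alpha_j)\subset d_j\Z$ and $\mu_\ell\in P$ by (1).

Finally let $x=c(\gamma)$. Then $\theta_n\beta_n=w^{(n-1)}\gamma_1-w^{(n)}\gamma_1$. Hence $\sum\theta_n\beta_n=\gamma_1+\gamma_1^*$, and (1) gives $\pi_3=\gamma_3+\gamma_1^*$. The same telescoping shows that the last parenthesis in \eqref{omega} equals $(\gamma_1,\alpha_j)$. The first sum in \eqref{omega} is $(\gamma_1,\nu_\ell-\nu_0)$. Therefore
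$$2\omega(x,y)=(\gamma_2^*-\gamma_1,\nu_0)+(\gamma_3-\gamma_2^*,\xi)+(\gamma_1-\gamma_3^*,\nu_\ell),$$
which proves (2).
\end{proof}

\subsection{The algebra of a triangulation}

Write $q=e^{2\pi i\tau}$ with $\tau\in\Q$, and put $q^u=e^{2\pi i\tau u}$ for $u\in\Q$. The choice of $\tau$ fixes the fractional powers of $q$ and is part of the data. A lattice $L$ with a rational skew form $\omega$ defines the quantum torus $\C_q[L]$, with basis of \emph{monomials} $X^x$, $x\in L$, and product
$$X^xX^y=q^{\omega(x,y)}X^{x+y}.$$

Let $\lambda$ be an ideal triangulation of $\Sigma$; self-folded triangles are allowed. In each triangle $T$, choose a first corner and a reduced word, and let $\Lambda_T(Y)$ be the corresponding lattice. Let $M=\bigoplus_T\Lambda_T(Y)$, with the orthogonal sum of the forms.

A \emph{side} of $\lambda$ is an oriented edge $\epsilon$ with a triangle on its left. An element $x\in M$ has a weight $\pi_\epsilon(x)$ on each side. Denoting the opposite orientation by $\bar\epsilon$, put
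$$L=L(Y)=\{x\in M:\ \pi_{\bar\epsilon}(x)=\pi_\epsilon(x)^*\text{ for every interior edge }\epsilon\}.$$
The lattice $L(Q)$ has a basis made of the inner vectors and of $r$ vectors for each edge.

\begin{Def}
The \emph{Fock--Goncharov algebra} is $\T=\C_q[L]$. A \emph{local representation} is the restriction to $\T$ of a tensor product of irreducible representations of the triangle algebras $\C_q[\Lambda_T(Y)]$, that is, of an irreducible representation of $\C_q[M]$.
\end{Def}

Let $e$ be the number of edges, $e_\partial$ the number of boundary edges, and $s$ the number of interior marked points. Let $\be$ be the number of boundary components with an even number of marked points. Counting sides and computing the Euler characteristic, we get
\begin{equation}\label{euler}
3t=2e-e_\partial,\qquad 2h=e-e_\partial-s-\be.
\end{equation}
For an abelian group $C$, the group $Z^1(C)$ of cellular $1$-cocycles of $(\overline\Sigma,\lambda)$ is isomorphic to $C^z$, naturally in $C$. Here $z=e-t$ if $\overline\Sigma$ has boundary, and $z=e-t+1=2g+s-1$ otherwise.

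\subsection{Finite dimensional representations}

Put
$$R_L=\{x\in L:\ q^{2\omega(x,y)}=1\text{ for all }y\in L\},$$
define $R_M$ in the same way, and set $S=L\cap R_M$. These subgroups have finite index in $L$, $M$ and $L$ respectively. The next lemma is standard; compare \cite[Section 2]{GY}.

\begin{lemma}\label{restriction}
The irreducible representations of $\C_q[L]$ are classified by the characters of its center $\C_q[R_L]$, and have dimension $[L:R_L]^{1/2}$.

A local representation $\rho$ sends $X^x$ to a scalar if and only if $x\in S$. It is the direct sum of the $[R_L:S]$ irreducible representations that agree with it on $\C_q[S]$, each with the same multiplicity $m$, and
$$m^2=\frac{[M:R_M]}{[R_L:S]\,[L:S]}.$$
\end{lemma}

\begin{proof}
Let $S'\subset R_L$ have finite index, and fix a character of $\C_q[S']$. The corresponding quotient of $\C_q[L]$ is a twisted group algebra of the finite group $L/S'$. It is therefore semisimple, and its center has dimension $[R_L:S']$. For $S'=R_L$ it is a matrix algebra, which proves the first assertion.

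Now take $S'=S$, with the character given by $\rho$. If $x\in L\setminus R_M$, then $\rho(X^x)$ is conjugate, by a monomial of $\C_q[M]$, to a non-trivial multiple of itself. So its trace is zero. Thus the trace of $\rho$ on the quotient algebra is proportional to the trace of the regular representation. As the $[R_L:S]$ simple modules have the same dimension, they have the same multiplicity. Comparing dimensions gives $m$.
\end{proof}

Let $N$ be the order of $q^2$, and $N_i=N/\gcd(N,d_i)$. Put
$$Q_N=\bigoplus_i\Z N_i\alpha_i,\qquad P_N=\{\gamma\in P:(\gamma,Q)\subset N\Z\}=\{\gamma:(\gamma,\alpha_i^\vee)\in N_i\Z\text{ for all }i\}.$$
We have $(Q_N,P)\subset N\Z$, and in particular $Q_N\subset P_N$. If $\gamma\in P_N$, then $s_i\gamma-\gamma\in Q_N$. So the Weyl group preserves $Q_N$, and $*$ acts by $-1$ on $P_N/Q_N$.

For a lattice $Y'$ with $Q_N\subset Y'\subset P_N$, set
$$\Lambda'(Y')=\{x:\ \theta_k(x)\in N_{i_k}\Z\text{ for all }k,\ \ \mu_0,\eta\in Y'\},$$
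and glue these lattices into $L'(Y')$ by the same rule as for $L(Y)$. By the recursion for $\mu_k$, the lattice $\Lambda'(Q_N)$ consists of the pairs with all entries in $Q_N$. It is spanned by the vectors $N_vv$, where $N_v=N_j$ for a basis vector $v$ of type $j$.

The $\beta_k$ span $Q$, and the $N_{i_k}\beta_k$ span $Q_N$. So Lemma \ref{formulas}(1) shows:
\begin{equation}\label{sides}
\begin{split}
(\pi_1,\pi_2,\pi_3)\big(\Lambda(Y)\big)&=\{y\in Y^3:\ y_1+y_2+y_3\in Q\},\\
(\pi_1,\pi_2,\pi_3)\big(\Lambda'(Y')\big)&=\{y\in Y'^3:\ y_1+y_2+y_3\in Q_N\}.
\end{split}
\end{equation}

\begin{lemma}\label{inner}
An element $x\in\Lambda(P)$ satisfies $q^{2\omega(x,v)}=1$ for all inner $v$ if and only if $x=c(\gamma)+x'$ with $\gamma\in P^3$ and $x'\in\Lambda'(Q_N)$. In that case, for all $y\in\Lambda(P)$,
$$q^{2\omega(x,y)}=\prod_aq^{(\pi_a(x)-2\gamma_a,\ \pi_a(y))}.$$
\end{lemma}

\begin{proof}
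By Lemma \ref{formulas}(4), the condition says that $\theta_k(x)$ modulo $N_{i_k}$ depends only on $i_k$. This means that some $\gamma_1\in P$ satisfies $\theta_k(x)\equiv(\gamma_1,\alpha_{i_k}^\vee)$ modulo $N_{i_k}$ for all $k$. We can then choose $\gamma_2,\gamma_3$ so that $c(\gamma)$ has the same $\mu_0$ and $\eta$ as $x$. This proves the equivalence.

For $c(\gamma)$, the formula is Lemma \ref{formulas}(2). For $x'$, Lemma \ref{formulas}(3) gives $2\omega(y,x')\equiv\sum_a(\pi_a(x'),\pi_a(y))$ modulo $2N$. The right side lies in $N\Z$, so it is congruent to its opposite.
\end{proof}

\section{Decomposition of local representations}\label{mainsection}

By Lemma \ref{restriction}, it remains to compute $[L:S]$ and $[L:R_L]$. The index $[M:R_M]$ will follow from the case of a single triangle.

\medskip

\noindent\textbf{Notations:}
\begin{itemize}
\item $A=\prod_iN_i=[P:P_N]=[Q:Q_N]$, \ $A_+=|(P/P_N)^+|$ \ and \ $\Pi=\prod_kN_{i_k}$.
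\item $H=\mathrm{Hom}(Y,\C^*)$, written additively, with $\chi^*(y)=\chi(y^*)$. The subgroups of characters trivial on $Q$ and on $Q_N$ are $H_Q\subset H_N$. On $H_Q$, the involution acts by $-1$.
\item $\jmath:P\to H$ is the $*$-equivariant map $\jmath(\gamma)(y)=q^{(\gamma,y)}$. Note that $2\jmath(Q_N)=0$.
\item $U=\jmath(Y)$ is a finite group, $U[2]$ is its $2$-torsion, and $E=\jmath(Q_N)\subset U[2]$.
\item $B=|2U|$ \ and \ $f=[U[2]:E]$.
\item $U'=U\cap H_N$, \ $\Gamma=(U')^+$ \ and \ $\Gamma_0=(2U)^+$.
\end{itemize}

The map $2\jmath$ embeds $P/P_N$ in $H_N/H_Q$, and both groups have order $A$. So every $\kappa\in H_N$ can be written $\kappa=2\jmath(\gamma)+\sigma$ with $\sigma\in H_Q$, and $\gamma\in P$ is unique modulo $P_N$. For such a $\kappa$ in $U'$, put
$$o(\kappa)=\kappa-\jmath(\gamma+\gamma^*)\in U/E.$$
This is a well-defined homomorphism, because $\gamma+\gamma^*\in Q_N$ when $\gamma\in P_N$. Since $\kappa+\kappa^*=2\jmath(\gamma+\gamma^*)$, we have
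\begin{equation}\label{ostar}
\kappa^*\equiv\kappa\pmod{2U}\qquad\text{and}\qquad o(\kappa)+o(\kappa^*)=0\qquad\text{for }\kappa\in U'.
\end{equation}

The constants of the Main Theorem are the positive rational numbers
\begin{equation}\label{mpm}
m_+=\frac{A_+\,|E\cap H_Q|}{f},\qquad m_-=\frac B{m_+},
\end{equation}
together with $\vartheta=1$ if $\bo=0$, and otherwise
\begin{equation}\label{vartheta}
\vartheta=\frac{|\Gamma|\,|\Gamma_0|^{\bo-1}}{|o(\Gamma')|\,f\,m_+^{\bo}},\qquad
\Gamma'=\begin{cases}\Gamma&\text{if $\bo$ is odd,}\\ \Gamma_0&\text{if $\bo$ is even.}\end{cases}
\end{equation}

\begin{prop}\label{mainprop}
For every triangulated surface,
$$[L:S]=\frac{\Pi^t\,A^{e-t-z}\,B^z\,f^{z-1}\,|E|^e}{m_+}.$$
Moreover,
$$[L:R_L]=\begin{cases}
\Pi^t\,B^{2g}A^{-2}&\text{if $\overline\Sigma$ is closed,}\\[4pt]
\Pi^t\,B^{e-t-s-\be}\,|E|^{e_\partial}f^{e_\partial-2}\,m_+^{-\bo}\,\vartheta^{-1}&\text{otherwise.}
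\end{cases}$$
\end{prop}

The proof uses four lemmas. The first concerns only the root datum.

\begin{lemma}\label{constants}
We have $[U':2U]=f$ and $\Gamma=2\jmath(P^+)+(\Gamma\cap H_Q)$. The kernel of $o$ on $\Gamma$ has order $fm_+$. In particular, $\vartheta=1$ if $\bo=1$.
\end{lemma}

\begin{proof}
The pairing $\langle\jmath(y),\jmath(y')\rangle=q^{(y,y')}$ on $U$ is non-degenerate. The orthogonals of $E$ and $U[2]$ are $U'$ and $2U$. This gives the first equality.

Since $*$ permutes the fundamental weights, $P^+$ surjects onto $(P/P_N)^+$. So each $\kappa\in\Gamma$ is $2\jmath(\gamma)+\sigma$ with $\gamma\in P^+$ and $\sigma\in H_Q$. For $\gamma\in P^+$ we have $2\gamma=\gamma+\gamma^*\in Q$, so $2\jmath(\gamma)$ lies in $\Gamma$ and in the kernel of $o$. Also, $o(\sigma)$ is the class of $\sigma$ modulo $E$. Hence the kernel of $o$ on $\Gamma$ is an extension of $(P/P_N)^+$ by $E\cap H_Q$.
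\end{proof}

The idea is to describe $R_L$ and $S$ by attaching an element of $H$ to each marked point.

\begin{Def}
A \emph{label} of $x\in L$ is a map $\kappa:V\to H$ with the following property. For each triangle $T$, there are a decomposition $x_T=c(\gamma)+x'$ as in Lemma \ref{inner} and an element $\sigma\in H_Q$ such that $\kappa$ takes the value $2\jmath(\gamma_a)+\sigma$ at the corner $a$, for $a=1,2,3$.
\end{Def}

The labelled elements $(x,\kappa)$ form a group $\mathcal R$. For a side $\epsilon$ from $p$ to $p'$, Lemma \ref{formulas}(2) and $\sigma+\sigma^*=0$ give
\begin{equation}\label{twopi}
2\jmath(\pi_\epsilon(x))=\kappa_p+\kappa_{p'}^*.
\end{equation}
Define
$$u_\epsilon(x,\kappa)=\jmath(\pi_\epsilon(x))-\kappa_p.$$
Then $2u_\epsilon=\kappa_{p'}^*-\kappa_p$, and $u_{\bar\epsilon}=-u_\epsilon^*$ on interior edges.

\begin{lemma}\label{criterion}
An element $x\in L$ lies in $R_L$ if and only if it has a label with $u_\epsilon=0$ on all boundary sides. It lies in $S$ if and only if it has a label with $u_\epsilon=0$ on all sides.
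\end{lemma}

\begin{proof}
The inner vectors lie in $L$. So by Lemma \ref{inner}, each of these conditions implies that $x_T=c(\gamma^T)+x'_T$ for every $T$, and we may assume this. For $y\in M$, we then have
$$q^{2\omega(x,y)}=\prod_{T,a}\big(\jmath(\pi_a(x_T))-2\jmath(\gamma_a^T)\big)\big(\pi_a(y_T)\big).$$
By \eqref{sides}, the side weights of elements of $M$ form the kernel of the map $Y^{3t}\to(Y/Q)^t$ that sums around each triangle. Those of elements of $L$ form the kernel of the similar map $Y^e\to(Y/Q)^t$. A character is trivial on such a kernel if and only if it is pulled back from some $(\sigma_T)\in H_Q^t$.

Given $(\sigma_T)$, attach $\kappa_a^T=2\jmath(\gamma_a^T)+\sigma_T$ to the corner $a$ of $T$. If $\epsilon$ is the side $a$ of $T$, put $u_\epsilon=\jmath(\pi_\epsilon(x))-\kappa_a^T$. We conclude the following.
\begin{itemize}
\item $x\in S$ if and only if $(\sigma_T)$ can be chosen so that every $u_\epsilon$ vanishes.
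\item $x\in R_L$ if and only if $(\sigma_T)$ can be chosen so that $u_\epsilon=0$ on boundary sides and $u_\epsilon+u_{\bar\epsilon}^*=0$ on interior edges.
\end{itemize}
Let $\epsilon$ be an interior edge from $p$ to $p'$, with $T$ on its left and $T'$ on its right. Index the adjacent corners by the ends of $\epsilon$. The computation \eqref{twopi}, made in $T'$, gives $2\jmath(\pi_\epsilon(x))=\kappa_p^{T'}+(\kappa_{p'}^{T'})^*$. Therefore
$$u_\epsilon+u_{\bar\epsilon}^*=2\jmath(\pi_\epsilon(x))-\kappa_p^T-(\kappa_{p'}^{T'})^*=\kappa_p^{T'}-\kappa_p^T.$$
These expressions vanish on all oriented interior edges exactly when the $\kappa_a^T$ define a function on $V$, that is, a label.
\end{proof}

Let $Y_1=\{y\in Y:2\jmath(y)=0\}$, so that $Q_N\subset Y_1\subset P_N$, and put $L_0=L'(Y_1)$. For $\gamma:V\to P$ with all values congruent modulo $Y$, let $c(\gamma)\in L$ be the element obtained by using $\gamma_p$ at every corner at $p$.

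\begin{lemma}\label{labels}
The map $(x,\kappa)\mapsto\kappa$ on $\mathcal R$ has kernel $L_0$ and image
$$K=\{\kappa:V\to H_N:\ \text{all the $\kappa_p$ are congruent modulo }2U\}.$$
Each $\kappa\in K$ is a label of some $c(\gamma)$. The labels of $0$ are the constants in $H_Q$.
\end{lemma}

\begin{proof}
In a triangle, $\gamma_a+\gamma_{a+1}^*\in Y$, so $\gamma_a-\gamma_{a+1}\in Y$. As $\Sigma$ is connected, every label lies in $K$. Conversely, any $\kappa\in K$ can be written $\kappa_p=2\jmath(\gamma_p)+\sigma$, with one $\sigma\in H_Q$ and with the $\gamma_p$ congruent modulo $Y$. It is then a label of $c(\gamma)$.

Suppose that $\kappa=0$ labels $x$. In each triangle $\gamma_1\in P_N$, so $\theta_k\in N_{i_k}\Z$. The side weights lie in $Y_1$ by \eqref{twopi}. Thus $x\in L_0$. Conversely, an element of $\Lambda'(Y_1)$ is $c(\gamma)+x'$ with $\gamma=(0,\pi_1^*,\pi_2^*-\pi_1)\in Y_1^3$, and $2\jmath(\gamma_a)=0$.

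If $\kappa$ labels $0$, then again $\gamma_1\in P_N$ in each triangle, so $\kappa$ takes a value in $H_Q$. By \eqref{twopi}, it is constant. The converse is clear.
\end{proof}

\begin{lemma}\label{Lzero}
We have $[L:L_0]=\Pi^tA^{e-t-z}B^z$. Give the elements of $L_0$ the zero label, and orient each edge.
\begin{enumerate}
\item The image of $u=(u_\epsilon)$ on $L_0$ consists of the families in $U[2]^e$ whose class modulo $E$ is a cocycle. It has order $|E|^ef^z$.
\item If $\overline\Sigma$ has boundary, the restrictions of these families to the boundary sides are all the families in $U[2]^{e_\partial}$ with sum in $E$. There are $|E|^{e_\partial}f^{e_\partial-1}$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sides}, the classes of the side weights give isomorphisms
$$L/L(Q)\cong Z^1(Y/Q),\qquad L_0/L'(Q_N)\cong Z^1(Y_1/Q_N).$$
The basis of $L(Q)$ shows that $[L(Q):L'(Q_N)]=(\Pi/A)^tA^e$. Also
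$$[Y:Q]/[Y_1:Q_N]=[Y:Y_1]/[Q:Q_N]=B/A.$$
This gives the index.

By \eqref{sides}, the side weights of $L_0$ are all the families in $Y_1^e$ whose class modulo $Q_N$ is a cocycle. We have $\jmath(Y_1)=U[2]$ and $\jmath(Q_N)=E$, and $Z^1$ preserves surjections. This proves (1). A cochain on the boundary of a compact connected oriented surface extends to a cocycle if and only if its total sum is zero. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
\emph{The index of $R_L$ for a closed surface.} By Lemma \ref{criterion}, $R_L$ is the projection of $\mathcal R$ to $L$. By Lemma \ref{labels},
\begin{equation}\label{center}
R_L=L_0+\{c(\gamma)\},\qquad[R_L:L_0]=|K|/|H_Q|=AB^{s-1}.
\end{equation}
Lemma \ref{Lzero}, with $z=e-t+1=2g+s-1$, gives the stated value of $[L:R_L]$.

\medskip

\emph{Reduction of the other cases.} Let $F$ be the set of all sides or, if $\overline\Sigma$ has boundary, the set of boundary sides. Let $\mathcal R_F\subset\mathcal R$ be defined by $u_\epsilon=0$ for $\epsilon\in F$. A constant label $\sigma$ of $0$ has $u_\epsilon=-\sigma$. So $\mathcal R_F$ projects isomorphically onto $S$ or $R_L$ respectively. Let $K_F\subset K$ be its group of labels. By Lemma \ref{labels}, the index we want is
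\begin{equation}\label{index}
[L:\mathcal R_F]=\frac{[L:L_0]\;|u_F(L_0)|}{|K_F|},\qquad u_F=(u_\epsilon)_{\epsilon\in F}.
\end{equation}
The numerator is given by Lemma \ref{Lzero}, so it remains to find $K_F$.

If $\kappa\in K_F$, one of its values is a $\jmath(\pi_\epsilon)\in U$. Hence $\kappa$ satisfies
\begin{equation}\label{necessary}
\kappa(V)\subset U',\qquad\kappa_{p'}=\kappa_p^*\ \text{ for each side of $F$ from $p$ to $p'$.}
\end{equation}
Conversely, let $\kappa\in K$ satisfy \eqref{necessary}, and let $c(\gamma)$ be labelled by $\kappa$. For $\epsilon\in F$, the element
$$u_\epsilon=\jmath(\gamma_p+\gamma_{p'}^*)-\kappa_p$$
lies in $U[2]$. The other elements labelled by $\kappa$ differ from $c(\gamma)$ by $L_0$, so $\kappa\in K_F$ if and only if this family lies in $u_F(L_0)$. Along a closed path of sides, the sum of the $u_\epsilon$ modulo $E$ is $-\sum o(\kappa_p)$, summed over the vertices of the path. By Lemma \ref{Lzero}, we obtain the following criterion. When $F$ consists of all sides, $\sum o(\kappa_p)$ must vanish over the corners of each triangle. When $F$ is the boundary, it must vanish over the set of all boundary marked points.

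\medskip

\emph{The index of $S$.} A triangle has an odd number of sides, so \eqref{necessary} says that $\kappa$ is a constant in $\Gamma$. The criterion becomes $3o(\kappa)=0$. Since $2o=0$ on $\Gamma$ by \eqref{ostar}, this means $o(\kappa)=0$. Thus $|K_F|=fm_+$ by Lemma \ref{constants}, and \eqref{index} gives $[L:S]$.

\medskip

\emph{The index of $R_L$ for a surface with boundary.} Fix the common class of the $\kappa_p$ in $U'/2U$. There are $B$ choices at each interior marked point. On an even boundary component, the values alternate between some $\kappa_p$ and $\kappa_p^*$. By \eqref{ostar}, there are $B$ choices, and the contribution to $\sum o(\kappa_p)$ is zero. On the $i$-th odd component, $\kappa$ is a constant $\kappa_i\in\Gamma$, and the contribution is $o(\kappa_i)$.

If $\bo=0$, only the class remains to be chosen, in $[U':2U]=f$ ways. If $\bo>0$, the tuples $(\kappa_i)\in\Gamma^{\bo}$ with entries congruent modulo $2U$ form a group of order $|\Gamma||\Gamma_0|^{\bo-1}$. On this group,
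$$\sum_io(\kappa_i)=\bo\,o(\kappa_1)+\sum_{i\geq2}o(\kappa_i-\kappa_1)$$
has image $o(\Gamma')$. In both cases,
$$|K_F|=B^{s+\be}\,\vartheta\,f\,m_+^{\bo},$$
and \eqref{index} gives $[L:R_L]$.
\end{proof}

\noindent\textbf{Proof of the Main Theorem.}
Lemma \ref{restriction} gives the decomposition and describes its summands. By Proposition \ref{mainprop}, their number is
\begin{equation}\label{number}
|\mathcal I|=[R_L:S]=\begin{cases}
A\,B^{s-1}f^{z-1}|E|^e\,m_+^{-1}&\text{if $\overline\Sigma$ is closed,}\\[3pt]
\vartheta\,B^{s+\be}f^{\,e-e_\partial-t+1}|E|^{e-e_\partial}\,m_+^{\bo-1}&\text{otherwise.}
\end{cases}
\end{equation}
For a single triangle, $L=M$, $e=3$ and $z=2$. The formula for $[L:S]$, applied to each triangle, therefore gives
$$[M:R_M]=\big(\Pi\,B^2f\,|E|^3/m_+\big)^t.$$
Substitute these values in the formula for $m^2$ of Lemma \ref{restriction}. By \eqref{euler}, in both cases the powers of $\Pi$, $A$, $f$ and $|E|$ cancel, and what remains is
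$$m^2=B^{\,3t-e-s-\be}\;m_+^{\,2-t-\bo}\;\vartheta^{-1}=B^{2h}\,m_+^{2g-2h}\,\vartheta^{-1}=m_+^{2g}\,m_-^{2h}\,\vartheta^{-1}.$$
We have $\vartheta=1$ for $\bo\leq1$ by Lemma \ref{constants}. The assertion for $Y=Q$ is Proposition \ref{adjoint} below.\qed

\section{Explicit multiplicities}\label{explicit}

\subsection{Adjoint groups}

In this subsection $Y=Q$. Recall that $\overline Q=Q/(Q\cap P_N)$.

\begin{prop}\label{adjoint}
We have $m_+=|\overline Q^+|$, $m_-=[\overline Q:\overline Q^+]$ and $\vartheta=1$. Moreover, $f$ is the order of the image of the $2$-torsion of $P/Q$ in $P/(Q+P_N)$.
\end{prop}

\begin{proof}
Here $H_Q=0$, so $2\jmath$ identifies $P/P_N$ with $H_N$ and $\overline Q$ with $2U$. By Lemma \ref{constants} and its proof, $\Gamma=2\jmath(P^+)$ has order $A_+$, and $o(\Gamma)=0$.

First note that $P^+$ maps onto the $2$-torsion of $P/Q$. Indeed, $2P^+\subset Q$. Conversely, if $2\gamma\in Q$, then $\gamma-\gamma^*$ is an anti-invariant element of $Q$. As $*$ permutes a basis of $Q$, it equals $\nu-\nu^*$ for some $\nu\in Q$. Then $\gamma-\nu\in P^+$.

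We claim that $U'=\Gamma+2U$. Let $\kappa\in U'$, and write $\kappa=2\jmath(\gamma)=\jmath(\mu)$ with $\gamma\in P$ and $\mu\in Q$. Then $q^{(2\gamma-\mu,\alpha_i)}=1$ for all $i$.

If $N$ is odd, both $2\gamma$ and $N\gamma$ lie in $Q+P_N$. Hence so does $\gamma$, and $\kappa\in2U$.

If $N$ is even, then $q$ has order $2N$ and $\gcd(2N,d_i)=\gcd(N,d_i)$. So $2\gamma-\mu\in2P_N$. Changing $\gamma$ by an element of $P_N$, we may assume that $2\gamma\in Q$. Then $\gamma\in P^++Q$, which proves the claim.

Thus $f=[U':2U]=[\Gamma:\Gamma_0]$, and this is the order of the image of $P^+$ in $P/(Q+P_N)$. It follows that $m_+=A_+/f=|\Gamma_0|=|\overline Q^+|$. The values of $m_-$ and $\vartheta$ now follow from \eqref{mpm} and \eqref{vartheta}.
\end{proof}

The formulas $m_+=A_+/f$ and $m_+m_-=A/[P:Q+P_N]$ give the table below. We write $N_{(p)}=\gcd(N,p)$. We put $f_n=2$ if $n$ is even and $n/N_{(n)}$ is odd, and $f_n=1$ otherwise.

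$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\Phi&m_+&m_-\\\hline
A_{n-1}&N^{\lfloor n/2\rfloor}/f_n&f_nN^{\lfloor(n-1)/2\rfloor}/N_{(n)}\\
B_r&(N/N_{(2)})^r&1\\
C_r&N^r/\big(N_{(2)}\gcd(N_{(2)},\,rN/N_{(2)})\big)&1\\
D_r,\ r\text{ even}&N^r/N_{(2)}^2&1\\
D_r,\ r\text{ odd}&N^{r-1}/f_4&f_4N/N_{(4)}\\
E_6&N^4&N^2/N_{(3)}\\
E_7&N^7/N_{(2)}&1\\
E_8&N^8&1\\
F_4&N^4/N_{(2)}^2&1\\
G_2&N^2/N_{(3)}&1
\end{array}$$

In two cases we spell out the summands in the terms used by \cite{BBL,Tou}.

\begin{cor}
Let $\overline\Sigma$ be closed, and let $\rho$ be a local representation of the Chekhov--Fock algebra, with edge generators $X_1,\dots,X_e$. Suppose that $N$ is even. The summands of $\rho$ are the irreducible representations that agree with $\rho$ on the $X_i^N$ and on $X_1\cdots X_e$. There are $4^gN^{s-1}$ of them. Each has dimension $N^{3g-3+s}/2^g$ and multiplicity $(N/2)^g$.
\end{cor}

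\begin{proof}
Here $\Pi=A=N$, $B=m_+=N/2$, $f=2$ and $E=0$. The exponents of the given monomials lie in $S$ and generate a subgroup of index $N^{e-1}$. This is $[L:S]$ by Proposition \ref{mainprop}, so they generate $S$. The rest follows from the same proposition and \eqref{number}.
\end{proof}

\begin{cor}
Let $\overline\Sigma$ be closed, and suppose that $q^N=1$ and that $N$ is prime to $[P:Q]$. The center of $\mathcal T_q(\lambda,Q)$ is generated by the $X^{\pm N_vv}$, for $v$ in the basis of $L(Q)$, and by the puncture invariants $X^{c(\gamma)}$. The summands of a local representation $\rho$ are the irreducible representations that agree with $\rho$ on the $X^{N_vv}$ and on the central charges $X^{c(\gamma)}$, with $\gamma$ constant in $P^+$.
\end{cor}

\begin{proof}
We have $[Q\cap P_N:Q_N]=[P:Q+P_N]=1$. So $Y_1=Q_N$, and $L_0$ is spanned by the $N_vv$. The center is then given by \eqref{center}. As $q^N=1$, the number $N$ is odd and kills $U$. Hence $u$ vanishes on $L_0$, and $L_0\subset S$. The labels of $S$ are the constants in $\Gamma=2\jmath(P^+)$, and these label the central charges.
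\end{proof}

\begin{rem}
If $E\neq0$, as for $\PGL_n$ with $n\geq3$ and $q^N=-1$, some of the vectors $N_vv$ on an interior edge lie in $R_L$ but not in $S$. The summands of a single local representation then differ in the signs of these $X^{N_vv}$. This comes from the half-arrows of the triangle quiver, and does not happen for the Chekhov--Fock algebra.
\end{rem}

\subsection{Balanced algebras}

Now let $Y=P$ and let $\Phi$ be simply laced, which includes the case of $\SL_n$. Put $Z=P/Q$, and write $\tau=k/2N$, where $k$ is an integer prime to $N$. Here $A=N^r$, and $A_+=N^{r_+}$ where $r_+$ is the number of orbits of $*$ on the simple roots.

\begin{prop}
We have
$$(m_+,m_-)=\begin{cases}
\big(N^{r_+}|kZ|/|\tfrac k2Z|,\ \ N^{r-r_+}|\tfrac k2Z|\big)&\text{if $k$ is even,}\\[3pt]
\big(N^{r_+}|Z[2]|,\ \ N^{r-r_+}|kZ|/|Z[2]|\big)&\text{if $k$ is odd.}
\end{cases}$$
If $k$ is even and $|\frac k2Z|$ is odd, then $\vartheta=1$ for every surface.
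\end{prop}

\begin{proof}
The lattices $P$ and $Q$ are dual. So $\jmath(y)=0$ if and only if $ky\in2NQ$, and $2\jmath(y)=0$ if and only if $ky\in NQ$. Hence $B=N^r|kZ|$.

If $k$ is even, then $E=0$ and $|U|=N^r|\frac k2Z|$, so $f=|U|/B=|\frac k2Z|/|kZ|$. In this case $N$ is odd. If $|\frac k2Z|$ is odd too, then $U$ has odd order. It follows that $f=1$, $\Gamma=\Gamma_0$, $o(\Gamma)=0$ and $m_+=|\Gamma|$, so $\vartheta=1$.

If $k$ is odd, the kernel of $\jmath$ lies in $2P$, so $|U[2]|=|U/2U|=2^r$. For $\nu\in Q$, the character $\jmath(N\nu)$ is $y\mapsto(-1)^{(\nu,y)}$. Thus $E\cong Q/2Q$, $f=1$, and $E\cap H_Q\cong(Q\cap2P)/2Q\cong Z[2]$. In both cases we conclude by \eqref{mpm}.
\end{proof}

\begin{ex}
For $\SL_2$ and $k\equiv0\pmod4$, the multiplicity is $N^g$ on every surface. This contains the results of \cite{Tou,KQ} on the balanced algebra. For closed $\overline\Sigma$, the remaining cases give $(2N)^g$ if $k$ is odd, and $2^{2g-3+s}N^g$ if $k\equiv2\pmod4$.

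The factor $\vartheta$ cannot be omitted. For $k\equiv2\pmod4$ we have $\Gamma=U\cong\Z/2N$, $|o(\Gamma)|=2$ and $o(\Gamma_0)=0$. So for $\bo>0$, it equals $2^{\bo-1}$ if $\bo$ is odd and $2^{\bo}$ if $\bo$ is even.
\end{ex}

\begin{rem}
For $\SL_n$ and $\overline\Sigma$ closed, Proposition \ref{mainprop} shows that the irreducible representations have dimension $|kZ|^g\,N^{(n^2-1)(g-1)+sn(n-1)/2}$. This recovers the formula of Wang \cite{Wang}.
\end{rem}

\begin{thebibliography}{Wang}

\bibitem[BBL]{BBL} H. Bai, F. Bonahon and X. Liu, \emph{Local representations of the quantum Teichm\"uller space}, arXiv:0707.2151.

\bibitem[BB]{BB} S. Baseilhac and R. Benedetti, \emph{On the quantum Teichm\"uller invariants of fibred cusped $3$-manifolds}, arXiv:1704.05667.

\bibitem[BL]{BL} F. Bonahon and X. Liu, \emph{Representations of the quantum Teichm\"uller space and invariants of surface diffeomorphisms}, Geom. Topol. 11 (2007), 889--937.

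\bibitem[BW]{BW} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $\SL_2(\C)$}, Geom. Topol. 15 (2011), 1569--1615.

\bibitem[CF]{CF} L. Chekhov and V. Fock, \emph{A quantum Teichm\"uller space}, Theoret. and Math. Phys. 120 (1999), 1245--1259.

\bibitem[FG06]{FG06} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006), 1--211.

\bibitem[FG09]{FG09} V. Fock and A. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 865--930.

\bibitem[GY]{GY} S. Garoufalidis and T. Yu, \emph{A relation between the Baseilhac--Benedetti and the Bonahon--Liu--Wong--Yang invariants}, arXiv:2601.03554.

\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

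\bibitem[Ish]{Ish} T. Ishibashi, \emph{Cyclic quantum Teichm\"uller theory}, arXiv:2501.02316.

\bibitem[KW]{KW} H. Karuo and Z. Wang, \emph{Center of stated $\SL(n)$-skein algebras}, arXiv:2408.12520; \emph{Center of stated $\SL(n)$-skein algebras: even roots of unity}, arXiv:2509.18950.

\bibitem[KQ]{KQ} J. Korinman and A. Quesney, \emph{The quantum trace as a quantum non-abelianization map}, arXiv:1907.01177.

\bibitem[LY]{LY} T. T. Q. L\^e and T. Yu, \emph{Quantum traces for $\SL_n$-skein algebras}, arXiv:2303.08082.

\bibitem[Tou]{Tou} J. Toulisse, \emph{Irreducible decomposition for local representations of quantum Teichm\"uller space}, arXiv:1404.4938.

\bibitem[Wang]{Wang} Z. Wang, \emph{Centers and representations of $\SL_n$ quantum Teichm\"uller spaces}, arXiv:2508.19727.

\end{thebibliography}

\end{document}
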